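\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\Hm{H^1_\mu(\G)}
\newcommand\Ci{\mathcal C_\infty}
\newcommand\Cs{\mathcal C_6}
\newcommand\Cp{\mathcal C_p}
\newcommand\lev{\mathcal E}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the thresholds for NLS ground states\\
on metric graphs with localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Tentarelli's existence and nonexistence theorems for ground states of the subcritical NLS energy on a metric graph, when the nonlinearity acts only on the compact core. Nonexistence follows from one application of H\"older's inequality, between the exponents $4$ and $6$, and from the fundamental theorem of calculus along a path. The proof recovers the explicit thresholds, including the later improvement by Serra and Tentarelli.
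\end{abstract}

\noindent{\small Keywords: ground states, metric graphs, nonlinear Schr\"odinger equation, localized nonlinearity, interpolation.}

\section{Introduction}

Let $\G$ be a metric graph formed by a compact graph $\K$ of total length $L$ and by finitely many half-lines. Given $p\in(2,6)$ and $\mu>0$, we consider the energy
\[
 E(u):=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\K|u|^p\,dx
\]
and its \emph{ground states}, that is, the solutions of
\begin{equation}\label{eq:problem}
 \min\Big\{E(u):\ u\in H^1(\G),\ \int_\G u^2\,dx=\mu\Big\}.
\end{equation}

Tentarelli \cite{T} showed that the exponent $4$ separates two regimes. For $p<4$ ground states always exist. For $p\ge4$ they exist when $L$ exceeds a threshold $L_1$, and do not exist when $L$ is below a threshold $L_2$. We reprove these results (Theorems \ref{th:low} and \ref{th:high}), together with the compactness criterion behind them (Theorem \ref{th:level}) and their extension to partitioned graphs (Corollary \ref{cor:partition}).

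The main point fits in one line. For $p\in[4,6)$ write $p=4(1-\theta)+6\theta$. Integrating $(u^2)'$ along a path to infinity gives $\|u\|_\infty^4\le4\mu\|u'\|_2^2$ for every $u$ of mass $\mu$, and so
\begin{equation}\label{eq:idea}
 \int_\K|u|^p\le\Big(\int_\K u^4\Big)^{1-\theta}\Big(\int_\K u^6\Big)^{\theta}
 \le L^{1-\theta}\mu^{\theta}\|u\|_\infty^4
 \le4L^{1-\theta}\mu^{1+\theta}\|u'\|_2^2 .
\end{equation}
Hence the energy is positive when $L$ is small. Since its infimum is never positive, there is no ground state.

\medskip
The model originates in the study of wave transmission through nonlinear networks \cite{GSD}. Its bound states are treated in \cite{ST1,ST2}, the case $p=6$ in \cite{DT}, and a survey is given in \cite{BCT}. We know of two earlier proofs of the nonexistence result. The one in \cite{T} assumes $E(u)\le0$ and derives, by induction, infinitely many bounds that together force $u'=0$. The simpler one, by Serra and Tentarelli \cite[Corollary 3.4]{ST2}, derives from $E(u)\le0$ an upper and a lower bound for the kinetic energy and shows that they are incompatible. Both use the $L^p$ and $L^\infty$ Gagliardo--Nirenberg inequalities, transferred from the half-line by decreasing rearrangement and the P\'olya--Szeg\H{o} inequality on graphs. The direct estimate \eqref{eq:idea} replaces all of these steps.

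On the existence side we keep the competitors of \cite{T}, but label them by the fraction of mass that they place on $\K$. A single formula for their energy then gives the sign of the infimum, the case $p<4$ and the threshold $L_1$. The compactness argument is that of \cite{T} and the positivity argument is that of \cite{AST}; we include both, so that no result on graphs is taken from the literature.

Inequalities of the form $\|u\|_p^p\le C\|u\|_2^{p-2}\|u'\|_2^2$ for all $p\in[4,6]$ were found, by interpolation, by Adami, Dovetta, Serra and Tilli \cite{ADST} on the square grid, where they rest on a two-dimensional Sobolev inequality. We borrow this idea. Our observation is that, for a localized nonlinearity, the trivial bound $\int_\K u^4\le L\|u\|_\infty^4$ can take the place of the Sobolev inequality. The path argument for $\|u\|_\infty$ is classical, and is also used in \cite{ADST}.

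\medskip
Section \ref{sec:setting} fixes the notation and Section \ref{sec:results} states the results. Section \ref{sec:aux} contains two elementary computations, from which the results are deduced in Section \ref{sec:proofs}.

\section{Setting and notation}\label{sec:setting}

As in \cite{T}, all graphs are connected and may have loops and multiple edges. The graph $\K$ has finitely many edges, each identified with a compact interval, and $L:=\meas(\K)>0$ is the sum of their lengths. We obtain $\G$ by attaching $N\ge1$ copies of $\R^+=[0,\infty)$ to vertices of $\K$, not necessarily distinct. The ends at infinity are not regarded as points of $\G$.

Functions are real-valued, and $\|\cdot\|_q$ is the norm of $L^q(\G)$. The space $H^1(\G)$ consists of the continuous functions on $\G$ that are $H^1$ on every edge. We set
\[
 \Hm:=\{u\in H^1(\G):\|u\|_2^2=\mu\},\qquad \lev:=\inf_{u\in\Hm}E(u).
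\]
Throughout, $\mu>0$, $2<p<6$ and
\[
 \theta:=\frac{p-4}{2}\in(-1,1),\qquad \beta:=\frac{1+\theta}{1-\theta}=\frac{p-2}{6-p}.
\]

To compare our thresholds with the known ones, we denote by $\Ci$ and $\Cs$ any two constants such that
\begin{equation}\label{eq:constants}
 \|u\|_\infty^4\le\Ci^4\|u\|_2^2\|u'\|_2^2,\qquad
 \|u\|_6^6\le\Cs\|u\|_2^4\|u'\|_2^2\qquad\forall u\in H^1(\G).
\end{equation}
By Proposition \ref{prop:sup}, one may take $\Ci=\sqrt2$ and $\Cs=4$ on every graph.

\section{Main results}\label{sec:results}

The three theorems below correspond to Theorems 3.1, 3.3 and 3.4 of \cite{T}. The first one reduces existence to the search for a function of negative energy.

\begin{theorem}\label{th:level}
One always has $\lev\le0$. If $\lev<0$, then \eqref{eq:problem} has a solution. Every solution is either strictly positive or strictly negative on $\G$.
\end{theorem}

\begin{theorem}\label{th:low}
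If $p\in(2,4)$, then \eqref{eq:problem} has a solution.
\end{theorem}

\begin{theorem}\label{th:high}
Let $p\in[4,6)$ and, with the convention $0^0=1$, set
\[
 L_1:=\mu^{-\beta}\bigg(\frac{pN^2}{8}\,\frac{(1+\theta)^{1+\theta}}{\theta^\theta}\bigg)^{\frac1{1-\theta}},
 \qquad
 L_2:=\mu^{-\beta}\,\Ci^{-4}\bigg(\frac{p}{2\,\Cs^\theta}\bigg)^{\frac1{1-\theta}}.
\]
Then \eqref{eq:problem} has a solution if $L>L_1$, and has none if $L<L_2$. In particular, for every graph one may take $L_2=\mu^{-\beta}(p/8)^{2/(6-p)}$.
\end{theorem}

For nonexistence it is enough that $\K$ splits into short pieces, each with its own way to infinity.

\begin{definition}[\cite{T}]
A \emph{partition} of $\G$ is a finite family of connected subgraphs $\G_i$ that cover $\G$, meet pairwise in sets of measure zero, and each contain a half-line of $\G$.
\end{definition}

\begin{corollary}\label{cor:partition}
Let $p\in[4,6)$. If $\G$ has a partition such that
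\[
 \meas(\G_i\cap\K)<\tfrac12\Ci^2L_2\qquad\text{for every }i,
\]
then \eqref{eq:problem} has no solution.
\end{corollary}

The next two remarks, which play no part in the proofs, check that nothing is lost in the constants.

\begin{remark}
The threshold $L_1$ is that of \cite{T}. For $p=4$ both equal $N^2/(2\mu)$. For $p>4$ the value in \cite{T} is $c_pN^{4/(6-p)}\mu^{-\beta}$ where, with $A:=p(p-4)/16=p\theta/8$,
\[
 c_p=\Big[A^{\frac2{p-2}}+\frac p8A^{\frac{4-p}{p-2}}\Big]^\beta
 =\Big[A^{\frac1{1+\theta}}\,\frac{1+\theta}{\theta}\Big]^\beta
 =\bigg(\frac p8\,\frac{(1+\theta)^{1+\theta}}{\theta^\theta}\bigg)^{\frac1{1-\theta}}.
\]
\end{remark}

\begin{remark}
Let $\Cp$ be any constant such that $\|u\|_p^p\le\Cp\|u\|_2^{p/2+1}\|u'\|_2^{p/2-1}$ on $H^1(\G)$. The nonexistence threshold of \cite{T}, for $\K$ as well as for the pieces of a partition, is\footnote{Here too $\Ci$ must satisfy \eqref{eq:constants}. The value $1$, indicated for $N\ge2$ in Remark 4.2 of the arXiv version of \cite{T}, does not do so if $\G$ has a vertex of degree one. Indeed, every compactly supported function in $H^1(\R^+)$ fits, after a dilation, on the edge at that vertex, and approximating $e^{-x}$ gives $\Ci\ge\sqrt2$.}
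\[
 \Lambda:=\mu^{-\beta}\,\Ci^{-p}\,\Cp^{\frac{4-p}{6-p}},
\]
and \cite{ST2} raises it, for $\K$, to $(p/2)^{2/(6-p)}\Lambda$. Since $\|u\|_6^6\le\|u\|_\infty^{6-p}\|u\|_p^p$, we may choose $\Cs=\Ci^{6-p}\Cp$, which gives exactly
\[
 L_2=(p/2)^{\frac2{6-p}}\Lambda\ge2\Lambda .
\]
The optimal $\Cs$ can only increase $L_2$. Moreover $\Ci\ge1$, as one sees by placing compactly supported approximations of $e^{-|x|}$ on a half-line. Thus $\frac12\Ci^2L_2\ge\Lambda$, and Corollary \ref{cor:partition} contains \cite[Corollary 3.6]{T}.
\end{remark}

\section{Preliminary and auxiliary results}\label{sec:aux}

We need one inequality and one family of competitors.

\begin{proposition}\label{prop:sup}
For every $u\in H^1(\G)$ and every $q\in[2,\infty)$,
\begin{gather}
 \|u\|_\infty^2\le2\int_\G|uu'|\,dx\le2\|u\|_2\|u'\|_2,\label{eq:sup}\\
 \|u\|_q^q\le\|u\|_2^2\,\big(2\|u\|_2\|u'\|_2\big)^{\frac q2-1}.\label{eq:q}
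\end{gather}
\end{proposition}

\begin{proof}
As $\G$ is connected and contains a half-line, every $x\in\G$ is the origin of a simple path of infinite length. Along it, $u$ is a function $v\in H^1(\R^+)$, so that $u(x)^2=-2\int_0^\infty vv'$. This gives \eqref{eq:sup}, and \eqref{eq:q} follows from $\|u\|_q^q\le\|u\|_2^2\|u\|_\infty^{q-2}$.
\end{proof}

\begin{proposition}\label{prop:test}
For every $t\in(0,1)$ there is $u_t\in\Hm$ with
\begin{equation}\label{eq:test}
 E(u_t)=\frac{\mu t^2}{L^2}\bigg(\frac{N^2}{8(1-t)}-\frac{L^{1-\theta}\mu^{1+\theta}}{p}\,t^\theta\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Let $u_t=a$ on $\K$ and $u_t(x)=ae^{-bx}$ on each half-line, where $a,b>0$ are determined by
\[
 La^2=t\mu,\qquad \frac{Na^2}{2b}=(1-t)\mu .
\]
These are the masses on $\K$ and outside $\K$, so $u_t\in\Hm$. Formula \eqref{eq:test} follows from
\[
 \|u_t'\|_2^2=\frac{Na^2b}{2}=\frac{N^2\mu t^2}{4L^2(1-t)},\qquad
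 \int_\K|u_t|^p\,dx=L\Big(\frac{t\mu}{L}\Big)^{2+\theta}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:level}]
\emph{Part (i): $\lev\le0$.} Let $t\to0$ in \eqref{eq:test}.

\medskip
\noindent\emph{Part (ii): existence.} Let $\lev<0$ and let $(u_k)$ be a minimizing sequence with $E(u_k)<0$. By \eqref{eq:q},
\[
 \|u_k'\|_2^2\le\|u_k\|_p^p\le C\|u_k'\|_2^{\frac p2-1},
\]
with $C$ depending only on $p$ and $\mu$. As $p<6$, the sequence is bounded in $H^1(\G)$. A subsequence converges to some $u$, weakly in $H^1(\G)$ and uniformly on $\K$. By lower semicontinuity, $\|u\|_2^2\le\mu$ and $E(u)\le\lev<0$. Thus $\lev$ is finite, $u\not\equiv0$, and $s:=\sqrt\mu/\|u\|_2\ge1$. Since $su\in\Hm$ and $s^p\ge s^2$,
\[
 \lev\le E(su)\le s^2E(u)\le s^2\lev .
\]
This forces $s=1$, so $u$ solves \eqref{eq:problem}.

\medskip
\noindent\emph{Part (iii): sign.} If $u$ solves \eqref{eq:problem}, so does $w:=|u|$. The Lagrange multiplier rule gives $\lambda\in\R$ such that
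\[
 \int_\G w'\eta'\,dx=\int_\G Vw\eta\,dx\quad\forall\eta\in H^1(\G),\qquad V:=\chi_\K w^{p-2}-\lambda .
\]
Hence $w$ is a $C^2$ solution of $w''=-Vw$ on each edge, and its outgoing derivatives sum to zero at every point of $\G$, whether or not it is a vertex. At a zero of $w$ these derivatives are nonnegative, so they all vanish. By uniqueness for the linear Cauchy problem, $w$ then vanishes near that point. The zero set of $w$ is therefore open and closed, and so it is empty because $\mu>0$. Since $\G$ is connected, $u$ has a strict constant sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Here $\theta<0$, so \eqref{eq:test} is negative for small $t$, and Theorem \ref{th:level} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high}]
Now $0\le\theta<1$.

\medskip
\noindent\emph{Part (i): $L>L_1$.} By \eqref{eq:test}, $E(u_t)<0$ if and only if
\[
 L^{1-\theta}\mu^{1+\theta}\,t^\theta(1-t)>\frac{pN^2}{8}.
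\]
As $t\to\theta/(1+\theta)$, the left-hand side tends to $(L/L_1)^{1-\theta}pN^2/8$. So the inequality holds for some $t\in(0,1)$, and Theorem \ref{th:level} applies.

\medskip
\noindent\emph{Part (ii): $L<L_2$.} Let $u\in\Hm$. By \eqref{eq:constants},
\begin{equation}\label{eq:ends}
 \int_\K u^4\,dx\le\Ci^4L\mu\,\|u'\|_2^2,\qquad \int_\K u^6\,dx\le\Cs\mu^2\|u'\|_2^2 .
\end{equation}
Since $p=4(1-\theta)+6\theta$, H\"older's inequality yields
\begin{equation}\label{eq:key}
 \frac1p\int_\K|u|^p\,dx\le\frac1p\big(\Ci^4L\mu\big)^{1-\theta}\big(\Cs\mu^2\big)^\theta\|u'\|_2^2
 =\frac12\Big(\frac L{L_2}\Big)^{1-\theta}\|u'\|_2^2 .
\end{equation}
As $u'\not\equiv0$ by \eqref{eq:sup}, we get $E(u)>0\ge\lev$. Thus $u$ is not a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partition}]
Let $u\in\Hm$ and $\ell:=\max_i\meas(\G_i\cap\K)$. The proof of \eqref{eq:sup} applies to each $\G_i$, so
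\[
 \int_\K u^4\,dx\le\ell\,\|u\|_\infty^2\sum_i\sup_{\G_i}u^2
 \le2\ell\,\|u\|_\infty^2\int_\G|uu'|\,dx\le2\Ci^2\ell\mu\,\|u'\|_2^2 .
\]
Hence \eqref{eq:ends}, and with it \eqref{eq:key}, holds with $2\ell/\Ci^2$ in place of $L$. This number is less than $L_2$, and again $E(u)>0\ge\lev$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ADST}
R. Adami, S. Dovetta, E. Serra, P. Tilli,
Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs,
\emph{Anal. PDE} 12 (2019), 1597--1612; arXiv:1805.02521.

\bibitem{AST}
R. Adami, E. Serra, P. Tilli,
NLS ground states on graphs,
\emph{Calc. Var. Partial Differential Equations} 54 (2015), 743--761.

\bibitem{BCT}
W. Borrelli, R. Carlone, L. Tentarelli,
An overview on the standing waves of nonlinear Schr\"odinger and Dirac equations on metric graphs with localized nonlinearity,
\emph{Symmetry} 11 (2019), 169; arXiv:1901.02696.

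\bibitem{DT}
S. Dovetta, L. Tentarelli,
$L^2$-critical NLS on noncompact metric graphs with localized nonlinearity: topological and metric features,
\emph{Calc. Var. Partial Differential Equations} 58 (2019), 108; arXiv:1811.02387.

\bibitem{GSD}
S. Gnutzmann, U. Smilansky, S. Derevyanko,
Stationary scattering from a nonlinear network,
\emph{Phys. Rev. A} 83 (2011), 033831.

\bibitem{ST1}
E. Serra, L. Tentarelli,
Bound states of the NLS equation on metric graphs with localized nonlinearities,
\emph{J. Differential Equations} 260 (2016), 5627--5644; arXiv:1506.05707.

\bibitem{ST2}
E. Serra, L. Tentarelli,
On the lack of bound states for certain NLS equations on metric graphs,
\emph{Nonlinear Anal.} 145 (2016), 68--82; arXiv:1604.06288.

\bibitem{T}
L. Tentarelli,
NLS ground states on metric graphs with localized nonlinearities,
\emph{J. Math. Anal. Appl.} 433 (2016), 291--304; arXiv:1503.00455.

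\end{thebibliography}

\end{document}
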